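\documentclass[a4paper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=green]{hyperref}

\begin{document}

\title{\textbf{Multi-component Constant Astigmatism Equations and
Bi-Hamiltonian Pairs with a Cyclic Isometry}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The constant astigmatism equation is bi-Hamiltonian with respect to two
Dubrovin--Novikov operators, one of which has a nonlocal tail generated by an
isometry. Such pairs have been classified for two components. We classify them
for any number $N$ of components, provided that the isometry is a cyclic
vector for the ratio of the two metrics. Their germs form a manifold of
dimension $4N-2$, and the generic pair is found in closed form. For every
nonconstant pair of this class we construct infinitely many commuting flows
and prove that they are local and linearly independent. We also present an
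$N$-component constant astigmatism equation with its Lagrangian,
bi-Hamiltonian structure and Lax pair.
\end{abstract}

\tableofcontents

\section{Introduction}

The classical theory of surfaces is a rich source of integrable equations.
Surfaces whose principal radii of curvature differ by a constant lead to the
constant astigmatism equation
\begin{equation}
u_{tt}+\left(\frac1u\right)_{xx}+2=0.  \label{cae}
\end{equation}
Baran and Marvan \cite{BM} found its zero curvature representation, two third
order symmetries and a transformation to the sine-Gordon equation. They asked
for a recursion operator producing a local hierarchy. Pavlov and Zykov
\cite{PZ} found a Lagrangian and a pair of Hamiltonian operators of the form
\begin{equation}
A^{ij}=g^{ij}\partial_x-g^{is}\Gamma^j_{sk}u^k_x,\qquad
\tilde A^{ij}=\tilde g^{ij}\partial_x-\tilde g^{is}\tilde\Gamma^j_{sk}u^k_x
+\alpha f^i\partial_x^{-1}f^j,  \label{pair}
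\end{equation}
where $f$ is an isometry and $\alpha\neq0$ is a constant. They stated without
proof that their pair generates infinitely many local flows, and raised the
classification problem for compatible pairs (\ref{pair}). Pavlov, Vergallo and
Vitolo \cite{PVV} gave a classification for $N=2$ and one example for $N=3$,
leaving the general three-component case open. Nonlocal conservation laws and
Lagrangian multiforms of (\ref{cae}) were studied in \cite{HM} and \cite{VV}.
We know of no classification for $N\geq3$ and of no general locality theorem
for these pairs.

Put $L^i_j=\tilde g^{is}g_{sj}$. We call a compatible pair (\ref{pair})
\emph{cyclic} if $f,Lf,\dots,L^{N-1}f$ are linearly independent. Jordan blocks
of $L$ are allowed. The pair of \cite{PZ} and the three-component pair of
\cite{PVV} are cyclic. Some condition of this kind is needed for a
finite-dimensional answer, since any local compatible pair can be added to
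(\ref{pair}) as a direct summand. Non-cyclic pairs are not considered here.

In this paper we extend (\ref{cae}), with its Lagrangian and both Hamiltonian
structures, to any number of components (Theorem 1). We then construct an
infinite local hierarchy for every nonconstant cyclic pair (Theorem 2).
Finally, we classify cyclic pairs for all $N\geq2$ (Theorem 3).

All functions are holomorphic and are considered near a point. Functionals are
taken modulo total $x$-derivatives. An expression is called local if it
depends on finitely many $x$-derivatives of $\mathbf u=(u^1,\dots,u^N)$.

\section{Lagrangian and Hamiltonian Structure}

Fix distinct constants $k_1,\dots,k_{N-2}$ and arbitrary constants
$\gamma_1,\dots,\gamma_{N-2}$, and put
\begin{equation*}
F(\lambda)=\lambda^2-4+\sum_j\frac{\gamma_j}{\lambda-k_j}.
\end{equation*}
Besides $u$, we introduce fields $y_1,\dots,y_{N-2}$. Define functions
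$q_i(u,y)$ and $W(u,y)$ by
\begin{equation}
2u+\sum_j\frac{y_j^2}{\lambda-k_j}
=2u\prod_{i=1}^{N-2}\frac{\lambda-q_i}{\lambda-k_i},\qquad
W=\frac12\sum_i\int^{q_i}\bigl(q-\sqrt{F(q)}\bigr)dq.  \label{W}
\end{equation}
We work where $u\neq0$ and the $q_i$ differ from each other, from the $k_j$
and from the zeros of $F$. With $u=\Omega_{xx}$ and $y_j=\psi_{j,x}$, the action
\begin{equation*}
S=\int\Bigl(\frac12\Omega_{xx}\Omega_{tt}+\frac12\sum_j\psi_{j,x}\psi_{j,t}
+\ln\Omega_{xx}+W(\Omega_{xx},\psi_x)+2\Omega\Bigr)dxdt
\end{equation*}
has the Euler--Lagrange equations
\begin{equation*}
u_{tt}+\left(\frac1u+W_u\right)_{xx}+2=0,\qquad y_{j,t}+(W_{y_j})_x=0.
\end{equation*}
In evolution form they read
\begin{equation}
u_t=w_x,\qquad w_t=-\left(\frac1u+W_u\right)_x-2x,\qquad
y_{j,t}=-(W_{y_j})_x.  \label{sys}
\end{equation}
We call (\ref{sys}) the \emph{$N$-component constant astigmatism equation}. It
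has the Hamiltonian form $\mathbf u_t=A\,\delta\mathbf E$, where $\delta$
stands for the variational derivative and
\begin{equation}
g=2\,du\,dw+\sum_jdy_j^2,\qquad
\mathbf E=\int\Bigl(\frac12w^2-\ln u-W-x^2u\Bigr)dx.  \label{first}
\end{equation}

\textbf{Remark}: For $N=2$ we have $W=0$, and we recover (\ref{cae}) with the
Lagrangian of \cite{PZ}. For $N=3$ we have $q_1=k_1-y_1^2/(2u)$, and $W$ is in
general an elliptic integral.

\section{Bi-Hamiltonian Structure}

We first describe the geometry of an arbitrary cyclic pair, and then construct
the pair that belongs to (\ref{sys}).

\subsection{Cyclic pairs}

Let $G=g((\lambda-L)^{-1}\cdot,\cdot)$ be the metric inverse to
$\lambda g^{ij}-\tilde g^{ij}$. We write $\langle\cdot,\cdot\rangle$ for its
scalar product on vectors and covectors, and put $\theta=G(f,\cdot)$.

We use two known results. By Ferapontov \cite{Fer} (see also
\cite[Section 2]{PVV}), an operator of the form $\tilde A$ with nondegenerate
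metric is Hamiltonian if and only if the metric is flat, the connection is its
Levi-Civita connection, $f$ is a Killing field, and the one-form $f^\flat$
dual to $f$ satisfies $f^\flat\wedge df^\flat=0$. By Mokhov \cite{Mok}, the
Levi-Civita coefficients $g^{is}\Gamma^j_{sk}$ are linear along a pencil of
contravariant metrics if and only if the Nijenhuis torsion of $L$ vanishes.
Applying both results to $\lambda A-\tilde A$, we see that (\ref{pair}) is a
compatible pair exactly when

\begin{enumerate}
\item[(a)] $\mathcal L_{LX}L=L\,\mathcal L_XL$ for every vector field $X$;

\item[(b)] $\mathcal L_fG=0$ and $\theta\wedge d\theta=0$ for all $\lambda$;

\item[(c)] $G$ is flat for all $\lambda$.
\end{enumerate}
Only $g$ is assumed nondegenerate, since a multiple of $A$ can be added to
$\tilde A$.

Let the pair be cyclic. By (b) we have $\mathcal L_fL=0$, so by (a) all the
fields $L^kf$ preserve $L$. Hence $[L^kf,L^lf]=L^l[L^kf,f]=0$, and there are
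coordinates $s^0,\dots,s^{N-1}$ with $\partial/\partial s^k=L^kf$. In these
coordinates $L$ is a constant companion matrix. In particular,
\begin{equation*}
C(\lambda)=\det(\lambda-L)
\end{equation*}
has constant coefficients. Further,
\begin{equation}
\langle f,f\rangle=\sum_{k\geq0}\frac{g(L^kf,f)}{\lambda^{k+1}}
=\frac{U(\lambda)}{C(\lambda)},  \label{U}
\end{equation}
where $U$ is a polynomial of degree less than $N$ whose coefficients are
functions of the point. For polynomials $\pi_1,\pi_2$, the product
$g(\pi_1(L)f,\pi_2(L)f)$ is the sum of the finite residues of $\pi_1\pi_2U/C$.
Thus $C$ and $U$ determine both metrics, and $g$ is nondegenerate exactly when
$C$ and $U$ are coprime. Conversely, any such $C$ and $U$ define two metrics
satisfying (a).

Put $R^2=U/C$. For a Killing field $i_fd\theta=-d(R^2)$, so the contraction of
$\theta\wedge d\theta=0$ with $f$ gives $d(\theta/R^2)=0$. Therefore
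$\theta=R^2d\tau$, and (b) means that
\begin{equation}
G=\bar G+R^2d\tau^2,  \label{warp}
\end{equation}
where the metric $\bar G$ and the function $R$ are defined on the space of
orbits of $f$, and $f(\tau)=1$. Explicitly,
\begin{equation}
d\tau=\frac{g(D_\lambda,\cdot)}{U(\lambda)},\qquad
D_\lambda=C(\lambda)(\lambda-L)^{-1}f=\lambda^{N-1}f+\dots  \label{tau}
\end{equation}
The $N$ coefficients of the polynomial $D_\lambda$ are commuting vector fields
and form a frame. The inverse of $\bar G$ is the restriction of $G^{-1}$ to
the annihilator of $f$. Its determinant in the coordinates
$s^1,\dots,s^{N-1}$ is $\langle f,f\rangle\det G^{-1}=U\det(g^{ij})$. Hence
\emph{$d\tau$ and $\bar G$ are regular, and $\bar G$ is nondegenerate, at the
roots of $C$}.

The curvature of the warped product (\ref{warp}) consists of the curvature of
$\bar G$ and the $\bar G$-Hessian of $R$. So (c) means that $\bar G$ is flat
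and $R$ is an affine function for $\bar G$. Then
\begin{equation}
\kappa=\langle dR,dR\rangle,\qquad
K=C\kappa=\frac{\langle dU,dU\rangle}{4U}  \label{K}
\end{equation}
depend on $\lambda$ only. Given a number $k$, write $U=(\lambda-k)^l\hat U$,
where $l\geq0$ and the function $\hat U(k)$ is not identically zero.
Evaluating (\ref{K}) at a point where $\hat U(k)\neq0$, we see that $K$ has no
pole at $k$. Since $G^{-1}$ is linear in $\lambda$, it follows that $K$ is a
polynomial of degree at most $N$.

\subsection{The second Hamiltonian operator}\label{second}

Now let $K$ be any polynomial with simple roots $k_j$, and let $U$ be a
polynomial with variable coefficients and simple roots $q_i$, $K(q_i)\neq0$. Put
\begin{equation}
X_0^2=\frac{U(\lambda)}{K(\lambda)},\qquad
X_j^2=\frac{U(k_j)}{(k_j-\lambda)K'(k_j)}.  \label{X}
\end{equation}
The forms $dX_0^2$ and $dX_j^2$ are the residues of
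$(dU(\mu))^2/[4U(\mu)(\mu-\lambda)K(\mu)]$ at $\mu=\lambda$ and $\mu=k_j$.
The residue theorem gives
\begin{equation}
\sum_{j\geq0}dX_j^2=\sum_i\frac{U'(q_i)\,dq_i^2}{4(\lambda-q_i)K(q_i)}
-(\text{residue at }\mu=\infty).  \label{res}
\end{equation}
This is the classical computation behind elliptic and cyclidic coordinates
\cite{Boc}. Flat pencils in elliptic coordinates and their warped products are
known from the theory of coupled KdV systems \cite{FP,BKM}.

For system (\ref{sys}) we take
\begin{equation*}
K=-\prod_j(\lambda-k_j),\quad C=-KF,\quad U=2u\prod_i(\lambda-q_i),\quad
\eta=-\tfrac12\sqrt F,
\end{equation*}
so that $4\eta^2=-C/K$. In the coordinates $u,q_i,\hat w$ put
$f=\partial/\partial\hat w$, and define $G$ by (\ref{warp}) with
\begin{equation*}
\bar G=\sum_{j=0}^{N-2}dX_j^2,\qquad
\tau=\hat w+\frac\lambda2\ln u+\sum_i\int^{q_i}\frac{\eta(q)\,dq}{\lambda-q}.
\end{equation*}
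Conditions (b) and (c) hold, because $R=X_0\sqrt{K/C}$, and $K$ agrees with
(\ref{K}). The point $\mu=\infty$ contributes $-du^2/(2u)$ to the right-hand
side of (\ref{res}). Hence
\begin{equation}
G^{-1}=-2u\Bigl(\partial_u-\frac{\lambda}{2u}f\Bigr)^2
+\sum_i\frac{4(\lambda-q_i)K(q_i)}{U'(q_i)}
\Bigl(\partial_{q_i}-\frac{\eta(q_i)}{\lambda-q_i}f\Bigr)^2+\frac CUf^2.
\label{inv}
\end{equation}
The coefficient of $f^2$ equals
\begin{equation*}
-\frac{\lambda^2}{2u}-\sum_i\frac{C(q_i)}{U'(q_i)(\lambda-q_i)}
+\frac{C(\lambda)}{U(\lambda)}.
\end{equation*}
Its poles and its quadratic terms cancel. The other coefficients are visibly
of degree at most one in $\lambda$, so $G^{ij}=\lambda g^{ij}-\tilde g^{ij}$.

The determinant of (\ref{inv}) is $C(\lambda)$ times a nonzero factor
independent of $\lambda$. So $g$ is nondegenerate and $C=\det(\lambda-L)$. The
vector $f$ is cyclic, for otherwise the fraction (\ref{U}) would be reducible.
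Next, $G^{-1}d\tau=(C/U)f$. Thus for each root $c$ of $C$ the closed form
$d\tau|_{\lambda=c}$ is an eigenform of $L$ with the constant eigenvalue $c$.
This proves (a) when the roots of $C$ are simple. The construction works for
every monic $C$ of degree $N$ with $4\eta^2=-C/K$, so (a) follows in general
by continuity.

It remains to identify $g$ and the flow. By (\ref{W}) we have
$X_j^2=y_j^2/(\lambda-k_j)$ for $j\geq1$, whence
\begin{equation*}
G=\sum_j\frac{dy_j^2}{\lambda-k_j}-2\,dv_+dv_-,\qquad
v_\pm=\sqrt{-\frac{U}{2K}}\,\exp\Bigl(\pm\frac{\tau}{\sqrt{F(\lambda)}}\Bigr).
\end{equation*}
Put $w=\hat w+\frac12\sum(q_i-k_i)$ and let $\lambda\to\infty$. Since
$F^{-1/2}=\lambda^{-1}+2\lambda^{-3}+\dots$, we obtain, with a suitable
additive constant in $W$,
\begin{equation*}
v_+=u+O(\lambda^{-1}),\qquad
\ln v_-=-\frac w\lambda-\frac{\ln u+W}{\lambda^2}+O(\lambda^{-3}).
\end{equation*}
Therefore $g=\lim\lambda G$ is the metric (\ref{first}). Moreover,
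\begin{equation*}
\lambda(1-v_-)=w+\frac h\lambda+O(\lambda^{-2}),\qquad h=\ln u+W-\frac12w^2,
\end{equation*}
is a flat coordinate of $G$. Its differential is annihilated by the local part
of $\lambda A-\tilde A$. At the order $\lambda^0$, with $\alpha=2$ and
$\partial_x^{-1}1=x$, this gives $\tilde A\,dw=A\,dh+2xf$. We have proved

\medskip

\textbf{Theorem 1}: \emph{For every $N\geq2$, system (\ref{sys}) is
bi-Hamiltonian,
\begin{equation*}
\mathbf u_t=A\,\delta\mathbf E=-\tilde A\,\delta\!\int w\,dx,
\end{equation*}
with respect to the cyclic pair given by the pencil (\ref{inv}),
$f=\partial/\partial w$ and $\alpha=2$.}

\medskip

For $N=2$, formula (\ref{inv}) gives $\tilde g^{ij}=\mathrm{diag}(2u,2/u)$, as
in \cite{PZ}.

\section{Local Commuting Flows}

In this Section the cyclic pair is arbitrary. Following the scheme of Magri and
Gelfand--Zakharevich \cite{Mag,GZ}, we look for a Casimir of the pencil
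$P=\lambda A-\tilde A$. Its expansions at the roots of $C$ turn out to be local.

\subsection{A Casimir of the pencil}

Identify covectors with vectors by means of $G$. Then
\begin{equation*}
P\xi=\nabla_x\xi-\alpha\phi f,\qquad \phi_x=\langle\xi,f\rangle,
\end{equation*}
where $\nabla$ is the Levi-Civita connection of $G$. Put $\mathbf e=f/R$,
$\mathbf m=\operatorname{grad}R$ and $T=\tau_x$. For the warped product
(\ref{warp}) and any affine function $Z$ of $\bar G$ we have
\begin{equation}
\nabla_x\mathbf e=-T\mathbf m,\qquad
\nabla_x\operatorname{grad}Z=\langle dZ,dR\rangle T\mathbf e.  \label{frame}
\end{equation}
In particular, $\nabla_x\mathbf m=\kappa T\mathbf e$. If a functional
$\mathbf H$ depends on $\mathbf u$ only through $R$ and $T$, then
$\delta\mathbf H=a\mathbf e+b\mathbf m$, where
\begin{equation*}
b=\frac{\delta\mathbf H}{\delta R},\qquad
\phi=-\frac{\delta\mathbf H}{\delta T},\qquad Ra=\phi_x.
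\end{equation*}
This $\phi$ is a local primitive of $f^i\,\delta\mathbf H/\delta u^i$, and we
always use it in the nonlocal term. By (\ref{frame}), we have
$P\,\delta\mathbf H=0$ provided that
\begin{equation}
b_x=Ta,\qquad a_x+\kappa Tb=\alpha R\phi.  \label{cas}
\end{equation}

We solve (\ref{cas}) by a Riccati expansion of the kind familiar from the
sine-Gordon equation \cite{WSK}. Consider
\begin{equation}
z_x=p_--p_+z^2,\qquad p_\pm=\tfrac12(\sqrt\alpha\,R\pm\sqrt\kappa\,T).
\label{ric}
\end{equation}
For the moment, treat $U,T$ as arbitrary functions of $x$, and $K$ and
$\varepsilon=\sqrt C$ as independent parameters. Write
\begin{equation*}
2\varepsilon p_\pm=\sqrt{\alpha U}\pm\sqrt K\,T=\rho e^{\pm\chi},\qquad
\rho=\sqrt{\alpha U-KT^2}.
\end{equation*}
The substitution $z=e^{\omega-\chi}$ turns (\ref{ric}) into
\begin{equation}
\rho\sinh\omega=\varepsilon(\chi-\omega)_x.  \label{om}
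\end{equation}
This equation determines a formal series
$\omega=\varepsilon\chi_x/\rho+O(\varepsilon^2)$ term by term, without any
integration. A second solution of (\ref{ric}) is $\bar z=-z(-\varepsilon)$,
and $\Delta=z-\bar z=2e^{-\chi}+O(\varepsilon)$ is invertible. Define
\begin{equation*}
\mathbf H=\int\rho\cosh\omega\,dx=2\varepsilon\int p_+z\,dx.
\end{equation*}
The two integrals agree by (\ref{om}). The first is even in $\sqrt K$, because
$\chi$ and $\omega$ change sign together. The second is even in $\varepsilon$,
because $p_+(z+\bar z)=-(\ln\Delta)_x$. Hence $\mathbf H$ is a power series in
$C$ with local coefficients, holomorphic wherever $U\rho\neq0$:
\begin{equation}
\mathbf H=\int\left(\rho+C\,\frac{\alpha K(2UT_x-TU_x)^2}{8U\rho^5}
+O(C^2)\right)dx.  \label{H}
\end{equation}

Denote a variation by a dot. From (\ref{ric}) we get
$(\dot z/\Delta)_x=(\dot p_--z^2\dot p_+)/\Delta-p_+\dot z$, so that
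$\dot{\mathbf H}=2\varepsilon\int(\dot p_--z\bar z\dot p_+)\Delta^{-1}dx$.
Therefore
\begin{equation*}
b=\varepsilon\sqrt\alpha\,\frac{1-z\bar z}{\Delta},\qquad
\phi=\varepsilon\sqrt\kappa\,\frac{1+z\bar z}{\Delta}.
\end{equation*}
With $\Sigma=(z+\bar z)/\Delta$, equation (\ref{ric}) also gives
\begin{equation*}
\Bigl(\frac1\Delta\Bigr)_x=p_+\Sigma,\qquad
\Bigl(\frac{z\bar z}\Delta\Bigr)_x=p_-\Sigma,\qquad
\Sigma_x=\frac{2(p_-+p_+z\bar z)}{\Delta}.
\end{equation*}
The first two identities yield $a=\varepsilon\sqrt{\alpha\kappa}\,\Sigma$ and
$b_x=Ta$. The third is then the second equation in (\ref{cas}).

Now restore the dependence on $\lambda$, and let $c$ be a root of $C$ of any
multiplicity. The functions $U,K,T$ are regular at $c$, and $U(c)\neq0$. Each
power of $\lambda-c$ therefore receives contributions from finitely many terms
of (\ref{H}):
\begin{equation*}
\mathbf H=\sum_{n\geq0}(\lambda-c)^n\mathbf H_{c,n},\qquad
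\mathbf H_{c,0}=\int\sqrt{\alpha U(c)-K(c)T(c)^2}\,dx.
\end{equation*}
All $\mathbf H_{c,n}$ are local, and so are the coefficients of $\phi$. The
equation $P\,\delta\mathbf H=0$ becomes
\begin{equation}
(\tilde A-cA)\,\delta\mathbf H_{c,0}=0,\qquad
(\tilde A-cA)\,\delta\mathbf H_{c,n+1}=A\,\delta\mathbf H_{c,n}.  \label{len}
\end{equation}

If $K\equiv0$, then (\ref{H}) reduces to $\int\sqrt{\alpha U}dx$, and we use
another Casimir. Regard $K$ as a free parameter again, and write
$\mathbf H=\int\sqrt{\alpha U}dx+K\mathbf H'+O(K^2)$. At $K=0$ we have
$b=\varepsilon\sqrt\alpha$, so the terms of (\ref{cas}) linear in $K$ give
$P\,\delta\mathbf H'=-\varepsilon^{-1}\sqrt\alpha\,T\mathbf e$. Suppose that
$dU\not\equiv0$. Since $\bar G$ is flat and nondegenerate near $\lambda=c$, it
has an affine function $Z$, holomorphic in $\lambda$ near $c$, such that
$\hat K(\lambda)=\langle dZ,d\sqrt U\rangle\not\equiv0$. By (\ref{frame}),
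$P\,dZ=\varepsilon^{-1}\hat KT\mathbf e$. Hence
\begin{equation}
\hat K\mathbf H'+\sqrt\alpha\int Z\,dx  \label{H0}
\end{equation}
is a Casimir of $P$. When $K\equiv0$, we define $\mathbf H$ and
$\mathbf H_{c,n}$ by (\ref{H0}), and read $\hat K$ for $K$ in the next
subsection. The remaining pairs, those with $dU\equiv0$, have constant
coefficients in the coordinates $s^k$. We call them \emph{constant}.

\subsection{Commutativity and independence}

The operator $\tilde A$ is skew-symmetric on covectors that have local
primitives $\phi_1,\phi_2$, because its tail contributes the total derivative
$\alpha(\phi_1\phi_2)_x$. Expand $\mathbf H(\lambda)$ at a root $c$ and
$\mathbf H(\mu)$ at a root $c'$. For the Poisson bracket of $A$ we obtain
\begin{equation*}
\mu\{\mathbf H(\lambda),\mathbf H(\mu)\}
=\int\delta\mathbf H(\lambda)\cdot\tilde A\,\delta\mathbf H(\mu)\,dx
=\lambda\{\mathbf H(\lambda),\mathbf H(\mu)\}.
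\end{equation*}
Multiplication by $\lambda-\mu$ is injective on power series in $\lambda-c$
and $\mu-c'$. So all $\mathbf H_{c,n}$ are in involution for both brackets.

Likewise, for system (\ref{sys}) we have
\begin{equation*}
\{\mathbf H,\mathbf E\}=-\int\delta\mathbf H\cdot\tilde A\,dw\,dx
=\int dw\cdot\tilde A\,\delta\mathbf H\,dx
=\lambda\int dw\cdot A\,\delta\mathbf H\,dx=0.
\end{equation*}
Here the tail contributes the total derivative $(2x\phi)_x$.

To prove independence, we linearize at a constant $\mathbf u$. There
$T=a=\phi=0$ and $b=\varepsilon\sqrt\alpha$, so (\ref{cas}) and $Ra=\phi_x$ give
$(\alpha U-C\partial_x^2)\dot\phi=K\sqrt{\alpha U}\,\dot T$. By (\ref{tau}),
for $\dot{\mathbf u}=\mathbf ve^{\zeta x}$ the variation of
$f^i\,\delta\mathbf H/\delta u^i=\phi_x$ is $e^{\zeta x}$ times
\begin{equation}
\frac{\zeta^2K\sqrt{\alpha U}}{\alpha U-\zeta^2C}\cdot
\frac{g(D_\lambda,\mathbf v)}{U}.  \label{symb}
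\end{equation}

Suppose that a finite sum $\sum\Lambda_{c,n}\mathbf H_{c,n}$ generates the
zero flow. Its variational derivative is then constant in flat coordinates of
$g$. Let $\Lambda$ denote the same linear combination of Taylor coefficients
at the roots of $C$. The value of $\Lambda$ on (\ref{symb}) is independent of
$\zeta$ and divisible by $\zeta^2$, so it is zero. As $\mathbf v$ varies,
$g(D_\lambda,\mathbf v)$ runs through all polynomials of degree less than $N$.
Expanding in $\zeta$, we find that $\Lambda$ annihilates
\begin{equation*}
KU^{-3/2}\lambda^j(C/U)^l,\qquad 0\leq j<N,\quad l\geq0.
\end{equation*}
Since $U$ and $C$ are coprime, the functions $\lambda^j(C/U)^l$ with $l<r$
form a basis of $\mathbb C[\lambda]/(C^r)$ for each $r$. So $\Lambda$
annihilates the product of $K$ with an arbitrary collection of jets at the
roots of $C$. This means that $\Lambda_{c,n}=0$ whenever $n$ is at least the
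order of vanishing $\operatorname{ord}_cK$. We have proved

\medskip

\textbf{Theorem 2}: \emph{For every nonconstant cyclic pair and every root $c$
of $C$, the functionals $\mathbf H_{c,n}$, $n\geq0$, are local and satisfy
(\ref{len}). All of them are in involution for both brackets. The commuting
local flows
\begin{equation*}
\mathbf u_{t_{c,n}}=A\,\delta\mathbf H_{c,n},\qquad C(c)=0,\quad
n\geq\operatorname{ord}_cK,
\end{equation*}
are linearly independent (with $\hat K$ in place of $K$ if $K\equiv0$). For
the pair of Theorem 1, the $\mathbf H_{c,n}$ give local conservation laws of
(\ref{sys}), and their flows are symmetries of (\ref{sys}).}

\medskip

\textbf{Remark}: For (\ref{cae}) we have $C=\lambda^2-4$, $U=2u$ and $K=-1$.
At $c=\pm2$ we get $T=w_x\pm u_x/u$, $\rho=\sqrt{4u+T^2}$ and
\begin{equation*}
\mathbf H_{\pm2,0}=\int\rho\,dx,\qquad
\mathbf H_{\pm2,1}=\int\left(\frac{Tu_x}{2u\rho}
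\mp\frac{2(2uT_x-Tu_x)^2}{u\rho^5}\right)dx.
\end{equation*}
The functionals $\mathbf H_{\pm2,0}$ generate the third order flows of
\cite{PZ}. It was proposed there to obtain higher flows by applying
$\tilde AA^{-1}$ to them. By (\ref{len}), this only multiplies them by $\pm2$,
up to a constant of integration. The local hierarchy asked for in \cite{BM} is
generated by $(\tilde AA^{-1}\mp2)^{-1}$ instead. The three-component pair of
\cite{PVV} has $C=(\lambda-1)^3$, $U=w^2$ and $K\equiv0$ in the variables used
there, so its local hierarchy comes from (\ref{H0}).

\medskip

\textbf{Remark}: System (\ref{sys}) has the form $\mathbf u_t=P\xi$ for every
$\lambda$, with $\xi=\operatorname{grad}w$. For any flow of this form put
$a=\langle\xi,\mathbf e\rangle$, $r_1=\langle\xi,\mathbf m\rangle$ and
$r_2=(a_x+Tr_1)/R$. Then (\ref{frame}) gives $R_t=r_{1,x}-\kappa Ta$ and
$T_t=r_{2,x}-\alpha Ra$. These are the compatibility conditions of the Lax pair
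\begin{equation*}
\Psi_x=\begin{pmatrix}0&p_+\\p_-&0\end{pmatrix}\Psi,\qquad
\Psi_t=\frac12\begin{pmatrix}
-\sqrt{\alpha\kappa}\,a&\sqrt\alpha\,r_1+\sqrt\kappa\,r_2\\
\sqrt\alpha\,r_1-\sqrt\kappa\,r_2&\sqrt{\alpha\kappa}\,a
\end{pmatrix}\Psi.
\end{equation*}

\section{Classification}

We fix $\alpha$ and classify germs of cyclic pairs, regarded as triples
$(g,\tilde g,f)$, up to changes of coordinates. The coordinates $s^k$ centred
at the base point are canonical. So $C$ and the values of $U$ and $dU$ at
$s=0$ are invariants of the germ. We call them its \emph{data}.

\subsection{The data}\label{data}

By (\ref{U}), (\ref{tau}) and the resolvent identity,
\begin{equation*}
d\tau(D_\mu)=\frac1{\lambda-\mu}
\left(C(\lambda)\frac{U(\mu)}{U(\lambda)}-C(\mu)\right).
\end{equation*}
Since $d\tau$ is closed, the derivative of this function along $D_\nu$ is
symmetric in $\mu$ and $\nu$. In terms of
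$J(\lambda,\mu)=D_\mu U(\lambda)/[U(\lambda)U(\mu)]$, this reads
\begin{equation*}
\frac{J(\lambda,\nu)-J(\mu,\nu)}{\lambda-\mu}
=\frac{J(\lambda,\mu)-J(\nu,\mu)}{\lambda-\nu}.
\end{equation*}
Fix $\nu$ with $U(\nu)\neq0$ and solve for $J(\lambda,\mu)$. The result is
\begin{equation}
D_\mu U(\lambda)=\frac{V(\lambda)U(\mu)-V(\mu)U(\lambda)}{\lambda-\mu}
+U(\lambda)B(\mu),  \label{bez}
\end{equation}
with $V(\lambda)=(\lambda-\nu)D_\nu U(\lambda)/U(\nu)$ and
$B(\mu)=[D_\mu U(\nu)-D_\nu U(\mu)]/U(\nu)$. (The first term on the right is
the one that occurs in the Jacobi--Mumford system \cite{Mum}.) The coefficient
of $\mu^{N-1}$ in (\ref{bez}) is $f(U)=0$. Thus the polynomials
$V=\sum V_k\lambda^k$ and $B=\sum B_k\lambda^k$ satisfy
\begin{equation}
\deg V\leq N,\qquad \deg B\leq N-1,\qquad V_N+B_{N-1}=0.  \label{deg}
\end{equation}

Let $\mathcal M$ be the set of triples $(C,U,dU)$ such that $C$ is monic of
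degree $N$, $U$ is coprime to $C$ and of smaller degree, and $dU$ is given by
(\ref{bez}) for some $V,B$ satisfying (\ref{deg}). These $V,B$ form a space of
dimension $2N$. The right-hand side of (\ref{bez}) vanishes exactly when
$V/U$ is a polynomial of degree at most one and $B=-(V/U)'U$. Hence
$\mathcal M$ is a vector bundle of rank $2N-2$ over the set of coprime $(C,U)$.
It is a connected manifold of dimension $4N-2$.

The data determine the germ. Indeed, a Killing field of a flat metric
satisfies $\nabla\nabla f=0$, whence
\begin{equation}
\nabla_j\nabla_k(U/C)=2\langle\nabla_jf,\nabla_kf\rangle.  \label{hess}
\end{equation}
Take (\ref{hess}) at $N$ distinct values $\lambda_1,\dots,\lambda_N$ that are
not roots of $C$. This expresses all second derivatives of the coefficients of
$U$ as holomorphic functions of $C$, $U$ and $dU$. Along each ray from $s=0$
we obtain a closed system of ordinary differential equations for $(U,dU)$, and
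uniqueness follows.

\subsection{The generic pair}

Let $N\geq3$. We call a cyclic pair \emph{generic} if, at the base point, $U$
has $N-1$ simple roots $q_i$, $K$ has $N$ simple roots $k_j$, and $K(q_i)\neq0$.

For such a pair write $d\tau=\sigma_0+\sum\sigma_i/(\lambda-q_i)$. By
(\ref{tau}), the forms $\sigma_0,\dots,\sigma_{N-1}$ are a coframe. Since
$d\tau$ is closed, they are closed and $dq_i\wedge\sigma_i=0$. Also
$dq_i\neq0$, for otherwise (\ref{K}) would give $K(q_i)=0$. Thus $\sigma_0=dw$
and $\sigma_i=\eta_i(q_i)dq_i$, the functions $q_i,w$ are coordinates, and
$f=\partial/\partial w$.

The tensor $\bar G=G-(U/C)d\tau^2$ is rational in $\lambda$, vanishes at
infinity and is regular at the roots of $C$. So it is the sum of its polar
parts at the $q_i$:
\begin{equation*}
\bar G=-\sum_i\frac{U'(q_i)\eta_i^2\,dq_i^2}{C(q_i)(\lambda-q_i)}.
\end{equation*}
Now (\ref{K}) at $\lambda=q_i$ gives $4\eta_i^2=-C(q_i)/K(q_i)$. Hence
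\begin{equation}
G=\sum_{i=1}^{N-1}\frac{U'(q_i)\,dq_i^2}{4(\lambda-q_i)K(q_i)}
+\frac{U(\lambda)}{C(\lambda)}\left(dw+\sum_{i=1}^{N-1}
\sqrt{-\frac{C(q_i)}{K(q_i)}}\,\frac{dq_i}{2(\lambda-q_i)}\right)^2,
\label{gen}
\end{equation}
where $U=\ell^{-2}\prod(\lambda-q_i)$ for some function
$\ell(q_1,\dots,q_{N-1})$.

Conversely, for any $\ell\neq0$ the inverse of (\ref{gen}) has the form
(\ref{inv}) without the first term. The argument of Subsection \ref{second}
shows that it is a linear pencil, that $f$ is cyclic, and that (a) and (b)
hold. It remains to impose (c).

The functions $X_j^2$ in (\ref{X}) are the residues of
$U(\mu)/[(\mu-\lambda)K(\mu)]$, which is now $O(\mu^{-2})$. So their sum is
zero, and the last term of (\ref{res}) vanishes as well. Thus
$X=(X_0,\dots,X_N)$ is an isometric immersion of $\bar G$ into
$\mathbb C^{N+1}$, with image in the cone $X\cdot X=0$. Its normal plane is
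spanned by $X$ and a unique vector $Y$ with $Y\cdot Y=0$ and $Y\cdot X=1$. The
derivatives of $Y$ are tangent to the image, and the Gauss formula reads
\begin{equation*}
\bar\nabla_i\bar\nabla_jX=-\bar G_{ij}Y-\Pi_{ij}X,\qquad
\Pi_{ij}=\partial_iX\cdot\partial_jY.
\end{equation*}
The function $R=X_0\sqrt{K/C}$ is affine exactly when $\Pi=-(Y_0/X_0)\bar G$.
In that case the Gauss equation shows that $\bar G$ has sectional curvature
$-2Y_0/X_0$. Since $N-1\geq2$, condition (c) is equivalent to $Y_0=0$ and
$\Pi=0$. In other words, it is equivalent to the existence of a
\emph{constant} null vector $Y$ with $Y_0=0$ and $Y\cdot X=1$; such a vector
is automatically normal.

Put $Y_j=\beta_j\sqrt{k_j-\lambda}$. Then $Y\cdot X=1$ is the first of the
equations
\begin{equation}
\ell=\sum_{j=1}^N\beta_j\sqrt{\frac{\prod_i(k_j-q_i)}{K'(k_j)}},\qquad
\sum_{j=1}^N\beta_j^2=\sum_{j=1}^Nk_j\beta_j^2=0.  \label{ell}
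\end{equation}
The $N$ radicals have different branch points in $q_1$, so they are linearly
independent. Hence the $\beta_j$ do not depend on $\lambda$. The condition
$Y\cdot Y=0$ for all $\lambda$ is then equivalent to the other two equations.
Finally, $\langle dX_0,dX_0\rangle=1-2X_0Y_0=1$, so the polynomial $K$ in
(\ref{gen}) is indeed the invariant (\ref{K}) of the resulting pair.

\subsection{Existence for all data}

The germs (\ref{gen}), (\ref{ell}) depend on $N$ coefficients of $C$, $N+1$
coefficients of $K$, $N-2$ free constants $\beta_j$ and $N-1$ coordinates $q_i$
of the base point. This makes $4N-2$ parameters. For $N=2$ we use instead
(\ref{gen}) with $K=K_2(\lambda-k)^2$ and $\ell=\beta\sqrt{k-q_1}$. Then
$\langle dU,dU\rangle/(4U)=\ell^4K(q_1)(\partial U/\partial q_1)^2=K(\lambda)$.
So $R$ is affine for the one-dimensional metric $\bar G$, and we have a family
of cyclic pairs with $6=4N-2$ parameters.

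In both cases the data determine the germ, and the germ determines $C$, $K$,
the $q_i$ and $\ell^2$. The holomorphic map from the parameters to
$\mathcal M$ is therefore locally injective. The dimensions are equal, so its
image contains a nonempty open set.

Take any point of $\mathcal M$, and choose $\lambda_1,\dots,\lambda_N$ so that
it lies in the connected dense open subset $\mathcal M'$ where all
$C(\lambda_j)\neq0$. For each point of $\mathcal M'$, the ordinary
differential equations of Subsection \ref{data} define a germ $U(\lambda;s)$
with these data, and it depends holomorphically on them. The corresponding
metrics satisfy (a). For fixed $\lambda$, the Taylor coefficients at $s=0$ of
$\mathcal L_fG$, of $\theta\wedge d\theta$ and of the curvature of $G$ are
holomorphic on the connected set $\mathcal M'\cap\{C(\lambda)\neq0\}$. They
vanish on a nonempty open subset, hence everywhere. So (b) and (c) hold for
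all data.

For $N\geq3$, genericity is the nonvanishing of the leading coefficients, the
discriminants and the resultant of $U$ and $K$. These are holomorphic
functions on $\mathcal M$, and they are not identically zero. We have proved

\medskip

\textbf{Theorem 3}: \emph{For every $N\geq2$, taking the data $(C,U,dU)$ is a
bijection from germs of cyclic pairs (\ref{pair}), up to changes of
coordinates, onto the connected manifold $\mathcal M$ of dimension $4N-2$
defined by (\ref{bez}), (\ref{deg}). For $N\geq3$ the generic pairs form a
dense open subset of $\mathcal M$, and they are exactly the pairs given by
(\ref{gen}), (\ref{ell}) with $f=\partial/\partial w$. Every other cyclic pair
is a limit of these.}

\medskip

\textbf{Remark}: Apart from the choice of the base point, the generic pair
depends on $3N-1$ constants. If the roots $c$ of $C$ are simple, the
coordinates $\tau|_{\lambda=c}$ diagonalize both metrics. By (\ref{gen}), they
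are expressed through Abelian integrals on the curve
$\mu^2=-C(\lambda)K(\lambda)$, which in general has genus $N-1$.

\end{document}
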